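\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\overline{X}}
\newcommand{\dX}{\partial X}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}

\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Mixing and equidistribution for rank one groups]{A short proof of mixing and equidistribution\\ for discrete rank one groups of Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete rank one group of isometries of a proper Hadamard space. We give a short proof of G.~Link's theorems on mixing of the Bowen-Margulis measure and on equidistribution and counting of $\Gamma$-orbit points. All three follow from one asymptotic formula, obtained by a change of variables and dominated convergence, which expresses the correlation of two functions as an orbit sum of their horospherical transforms. The proof needs no Hopf-Tsuji-Sullivan dichotomy, no recurrence or contraction of geodesics, and no measure estimates for shadows.
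\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a proper Hadamard space with geometric boundary $\dX$, put $\bX=X\cup\dX$, and let $\Gamma<\Is(X)$ be discrete. For $x,y\in X$ the \emph{orbit counting function} is
\[ N_\Gamma(R)=\#\{\gamma\in\Gamma\colon d(x,\gamma y)\le R\}. \]
Its exponential growth rate is the \emph{critical exponent} $\delta=\delta_\Gamma$ of the Poincar\'e series $\sum_\gamma \e^{-sd(x,\gamma y)}$. As in \cite{Link}, we assume throughout that $\delta<\infty$. One calls $\Gamma$ \emph{convergent} or \emph{divergent} according to the behaviour of the series at $s=\delta$.

We consider \emph{rank one groups}, which by definition contain two rank one isometries without a common fixed point in $\dX$. Such a group has a non-abelian free subgroup, so $\delta>0$. Patterson's construction \cite{Patterson,Knieper} provides a $\delta$-dimensional conformal density $(\mu_x)_{x\in X}$ on the limit set, and we fix one. Following R.~Ricks \cite{Ricks}, it defines a \emph{Bowen-Margulis measure} $m_\Gamma$, invariant under the geodesic flow $(g^t)$, on the space of parallel classes of rank one geodesics modulo $\Gamma$. We write $\|m_\Gamma\|$ for its total mass and set $1/\infty=0$. The \emph{length spectrum} is the set of translation lengths of the axial elements of $\Gamma$. It is \emph{non-arithmetic} if it generates a dense subgroup of $\RR$.

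The purpose of this article is to give a short proof of the three main theorems of G.~Link's paper \cite{Link}. The first concerns mixing.

\begin{mainA}
Let $X$ be a proper Hadamard space and $\Gamma<\Is(X)$ a discrete rank one group. Suppose that the length spectrum is non-arithmetic or that $m_\Gamma$ is infinite. Then for all Borel sets $E,E'$ of finite measure
\[ \lim_{t\to\pm\infty} m_\Gamma(E\cap g^{-t}E')=\frac{m_\Gamma(E)\,m_\Gamma(E')}{\|m_\Gamma\|}. \]
\end{mainA}

For compact rank one manifolds this is due to M.~Babillot \cite{Babillot}, and for finite measures on geodesically complete Hadamard spaces to Ricks \cite{Ricks}. The central result of \cite{Link} is the following extension of T.~Roblin's theorem for CAT$(-1)$-spaces \cite[Th\'eor\`eme~4.1.1]{Roblin}.

\begin{mainB}
Under the hypotheses of Theorem~A, for all $x,y\in X$ and every continuous function $f\colon\bX\times\bX\to\RR$,
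\[ \lim_{T\to\infty}\delta\,\e^{-\delta T}\sum_{\substack{\gamma\in\Gamma\\ d(x,\gamma y)\le T}} f(\gamma y,\gamma^{-1}x)
=\frac1{\|m_\Gamma\|}\int_{\dX\times\dX} f(\xi,\eta)\dd\mu_x(\xi)\dd\mu_y(\eta). \]
\end{mainB}

This determines the growth of the orbit counting function.

\begin{mainC}
Let $X$ be a proper Hadamard space, $\Gamma<\Is(X)$ a discrete rank one group and $x,y\in X$.
\begin{itemize}
\item[(a)] If $m_\Gamma$ is finite and the length spectrum is non-arithmetic, then
\[ \lim_{R\to\infty}\delta\,\e^{-\delta R}N_\Gamma(R)=\mu_x(\dX)\,\mu_y(\dX)/\|m_\Gamma\|. \]
\item[(b)] If $m_\Gamma$ is infinite, then $\e^{-\delta R}N_\Gamma(R)\to0$.
\item[(c)] If $\Gamma$ is convergent, then $\e^{-\delta R}N_\Gamma(R)\to0$.
\end{itemize}
\end{mainC}

In \cite{Link} the space $X$ is geodesically complete, and the theorems are stated for Ricks' measure on parametrized geodesics, which is the part of $m_\Gamma$ carried by the geodesics of zero width. That version follows at once from ours (Corollary~\ref{cor:Ricks}). In the case of infinite measure we do not need the non-arithmeticity assumed in \cite{Link}.

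The proof in \cite{Link} has two separate parts. Mixing rests on the Hopf-Tsuji-Sullivan dichotomy \cite{LinkHTS}. One shows that almost every geodesic is recurrent and of zero width, and that such geodesics attract their stable leaves, and then runs Babillot's cross-ratio argument. Equidistribution is deduced by Roblin's method, which estimates shadows, cones and corridors for base points in good position and then globalizes. Later work on related geometries keeps this plan: see \cite{BZ} for Roblin's method, and \cite{BCZZ} for mixing by way of ergodic theory and stable manifolds.

Here both parts come from a single formula (Proposition~\ref{prop:formula}): up to $o(1)$, the correlation of $\varphi$ and $\psi$ at time $T$ is an orbit sum which involves $\varphi$ only through its integrals over stable horospheres, and $\psi$ only through its integrals over unstable ones. We prove it \emph{before} mixing. It then shows directly that weak limits of the flow are constant along horospheres, so that ergodicity, recurrence and contraction are not needed. Once mixing is known, the same formula evaluates the orbit sums, for all base points and on the whole boundary.

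Several ideas are borrowed. Comparing correlations with orbit sums goes back to G.~Margulis \cite{Margulis} and Roblin \cite{Roblin}. A recent version with smoothed sums, in which mixing is a hypothesis, is due to S.~Edwards, M.~Lee and H.~Oh \cite{ELO}. The use of weak limits in both time directions is due to Babillot \cite[Lemma~1]{Babillot} and Y.~Coud\`ene \cite{Coudene}, and Lemma~\ref{lem:rigid} is a variant of Babillot's argument with periods. Proposition~\ref{prop:renewal} has the form of a renewal theorem, as in S.~Lalley's work \cite{Lalley}. Besides basic CAT$(0)$ geometry and the standard facts recalled above, the proofs quote only two lemmas of W.~Ballmann, stated below as Lemmas~\ref{lem:Ballmann} and~\ref{lem:NS}.

Sections~\ref{sec:prelim} and~\ref{sec:groups} contain the geometry we need. Section~\ref{sec:measure} describes the measure and the horospherical transforms, and Section~\ref{sec:formula} proves the correlation formula. Theorems~A, B and~C are proved in Sections~\ref{sec:mixing}, \ref{sec:equi} and~\ref{sec:count}.

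\section{Preliminaries on Hadamard spaces}\label{sec:prelim}

General references are \cite[Chapter~II]{Ballmann} and \cite[Chapter~II.8]{BH}. Fix $o\in X$, put $|\gamma|=d(o,\gamma o)$, and let $B_R(p)$ denote the open ball of radius $R$ about $p$. The space $\bX$ is compact and metrizable. We will use the following property of its topology.

\begin{lemma}\label{lem:close}
Let $z_n\in X$ converge to $\alpha\in\dX$, let $w_n\in\bX$ and $R>0$. If for each $n$ some geodesic from a point of $B_R(o)$ to $w_n$ meets $B_R(z_n)$, then $w_n\to\alpha$.
\end{lemma}

\begin{proof}
By convexity of the distance function, the geodesic from $o$ to $w_n$ meets $B_{2R}(z_n)$. By convexity again, at each fixed time $t$ the geodesics from $o$ to $w_n$ and from $o$ to $z_n$ are at distance $O(Rt/d(o,z_n))$, which tends to $0$.
\end{proof}

The function $b_z(p)=d(p,z)-d(o,z)$ extends continuously to $(z,p)\in\bX\times X$. For $z\in\dX$ it is the Busemann function vanishing at $o$. For $z,w\in\bX$ and $\gamma\in\Is(X)$ we put
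\[ \sigma(\gamma,z)=b_z(\gamma^{-1}o),\qquad G(z,w)=\sup_{p\in X}\bigl(-b_z(p)-b_w(p)\bigr). \]
Thus $G$ is twice the Gromov product at $o$. By the triangle inequality, if a geodesic joins $z$ to $w$, then the supremum is attained at each of its points. We have
\begin{align}
b_{\gamma z}(\gamma p)&=b_z(p)-\sigma(\gamma,z),\label{eq:b}\\
G(\gamma z,\gamma w)&=G(z,w)+\sigma(\gamma,z)+\sigma(\gamma,w),\label{eq:G}\\
\sigma(\gamma,w)&=|\gamma|-G(\gamma^{-1}o,w).\label{eq:sigma}
\end{align}
The first identity is immediate and implies the second. For the third, evaluate the supremum at $p=\gamma^{-1}o$.

A geodesic line $v\colon\RR\to X$ has end points $v^\pm=v(\pm\infty)$. The union of all lines with these end points splits as $C\times\RR$, and the diameter of $C$ is the \emph{width} of $v$. Lines of finite width are called \emph{rank one}. Let $\VV\subset\dX\times\dX$ be the symmetric set of their pairs of end points.

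\begin{lemma}[{\cite[Lemma~III.3.1]{Ballmann}}]\label{lem:Ballmann}
For $(\xi,\eta)\in\VV$ there are $R>0$ and neighborhoods $U$, $V$ of $\xi$, $\eta$ in $\bX$ such that any $z\in U$ and $w\in V$ are joined by a geodesic, every such geodesic meets $B_R(o)$, and $(z,w)\in\VV$ if $z,w\in\dX$.
\end{lemma}

In particular $\VV$ is open in $\dX\times\dX$. On $U\times V$ the supremum defining $G$ may be taken over the compact set $\overline{B_R(o)}$. Hence \emph{$G$ is finite and continuous on a neighborhood of $\VV$ in $\bX\times\bX$.}

\begin{lemma}\label{lem:conv}
Let $\gamma_n\in\Is(X)$ satisfy $\gamma_no\to\alpha\in\dX$ and $\gamma_n^{-1}o\to\beta\in\dX$. If $(\beta,\eta)\in\VV$, then $\gamma_n\eta\to\alpha$.
\end{lemma}

\begin{proof}
For large $n$ the ray from $\gamma_n^{-1}o$ to $\eta$ meets a fixed ball $B_R(o)$, by Lemma~\ref{lem:Ballmann}. So the ray from $o$ to $\gamma_n\eta$ meets $B_R(\gamma_no)$, and Lemma~\ref{lem:close} applies.
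\end{proof}

\section{Rank one groups}\label{sec:groups}

An isometry $\gamma$ is \emph{axial} if $\gamma v(t)=v(t+\ell(\gamma))$ for some line $v$, some $\ell(\gamma)>0$ and all $t$. It then fixes $\gamma^\pm=v^\pm$, and \eqref{eq:b} with $p=v(0)$ gives
\begin{equation}\label{eq:length}
\sigma(\gamma,\gamma^+)=\ell(\gamma).
\end{equation}
It is \emph{rank one} if $v$ is.

\begin{lemma}[{\cite[Lemma~III.3.3]{Ballmann}}]\label{lem:NS}
Let $h$ be a rank one isometry and $\eta\in\dX$. If $\eta\ne h^-$, then $h^n\eta\to h^+$ as $n\to\infty$. If $\eta\neq h^+$, then $(h^+,\eta)\in\VV$.
\end{lemma}

From now on $\Gamma$ is a discrete rank one group. So it contains rank one elements $h_1,h_2$ for which the four points $h_1^\pm,h_2^\pm$ are distinct. The limit set $L=\overline{\Gamma o}\cap\dX$ contains $\gamma^+$ for every axial $\gamma\in\Gamma$. The next lemma is well known.

\begin{lemma}\label{lem:minimal}
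\begin{itemize}
\item[(a)] For every $\eta\in\dX$ there is $\xi\in L$ with $(\xi,\eta)\in\VV$.
\item[(b)] Every non-empty closed $\Gamma$-invariant set $S\subset\dX$ contains $L$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) one of $h_1^+$, $h_2^+$ will do, by Lemma~\ref{lem:NS}. The same lemma shows that $S$ contains one of $h_1^+$, $h_2^+$, and then both. Given $\alpha\in L$, choose $\gamma_n\in\Gamma$ with $\gamma_no\to\alpha$ such that $\gamma_n^{-1}o$ converges to some $\beta\in\dX$. Then $(\beta,h_i^+)\in\VV$ for some $i$, so $\alpha=\lim\gamma_nh_i^+\in S$ by Lemma~\ref{lem:conv}.
\end{proof}

\section{The Bowen-Margulis measure and horospherical transforms}\label{sec:measure}

The conformal density consists of non-zero finite Borel measures $\mu_p$ on $L$ which satisfy, with $\mu=\mu_o$,
\[ \gamma_*\mu_p=\mu_{\gamma p},\qquad \mathrm{d}\mu_p(\xi)=\e^{-\delta b_\xi(p)}\dd\mu(\xi)\qquad(p\in X,\ \gamma\in\Gamma). \]
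This gives the change of variables formula
\begin{equation}\label{eq:change}
\int f\dd\mu=\int f(\gamma\eta)\,\e^{-\delta\sigma(\gamma,\eta)}\dd\mu(\eta).
\end{equation}
So $\supp\mu$ is $\Gamma$-invariant, and $\supp\mu=L$ by Lemma~\ref{lem:minimal}.

The \emph{parallel class} of a rank one line $v$ is described by its Hopf coordinates
\[ [v]=\bigl(v^-,v^+,-b_{v^+}(v(0))\bigr)\in\Omega:=\VV\times\RR. \]
The geodesic flow, the action of $\Gamma$ and the reversal of time take the form
\begin{gather*}
g^t(\xi,\eta,s)=(\xi,\eta,s+t),\qquad \gamma(\xi,\eta,s)=(\gamma\xi,\gamma\eta,s+\sigma(\gamma,\eta)),\\
\iota(\xi,\eta,s)=(\eta,\xi,G(\xi,\eta)-s).
\end{gather*}
By \eqref{eq:G} and \eqref{eq:change} they all preserve the non-zero Radon measure
\[ \mathrm{d}m=\e^{\delta G(\xi,\eta)}\dd\mu(\xi)\dd\mu(\eta)\dd s\quad\text{on }\Omega. \]
(The last coordinate in \cite{Link} is $s-G(\xi,\eta)$, which leads to the same measure.)

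For every compact set $K\subset\Omega$ there is $R>0$ such that
\begin{equation}\label{eq:proper}
[v]\in K\quad\Longrightarrow\quad v(0)\in B_R(o).
\end{equation}
Indeed, by Lemma~\ref{lem:Ballmann} and compactness each such line has a point $v(t)$ in a fixed ball. Then $s+t=-b_{v^+}(v(t))$ is bounded, and hence so is $t$.

Thus $\Gamma$ acts properly on $\Omega$. For a function $\varphi$ on $\Omega$ put $\wt\varphi=\sum_{\gamma\in\Gamma}\varphi\circ\gamma$. The Bowen-Margulis measure $m_\Gamma$ is the quotient measure on $\Gamma\backslash\Omega$, characterized by $\int\wt\varphi\dd m_\Gamma=\int\varphi\dd m$ for Borel $\varphi\ge0$. Let $H$ be the real Hilbert space $L^2(m_\Gamma)$. We view its elements as $\Gamma$-invariant functions on $\Omega$, and we let $U_tF=F\circ g^t$. For $\varphi\in C_c(\Omega)$ we have $\wt\varphi\in C_c(\Gamma\backslash\Omega)\subset H$ and
\[ \langle F,\wt\varphi\rangle=\int_\Omega F\varphi\dd m\qquad(F\in H). \]
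Consequently the elements of $H$ are locally $m$-integrable, and the functions $\wt\varphi$ are dense in $H$.

Integrands on $\Omega$ are always extended by zero to $\dX\times\dX\times\RR$. The \emph{horospherical transforms} of $\varphi\in C_c(\Omega)$ are the functions $A^\pm\varphi\in C_c(\dX\times\RR)$ given by
\begin{align*}
A^+\varphi(\eta,s)&=\int\varphi(\xi,\eta,s)\,\e^{\delta G(\xi,\eta)}\dd\mu(\xi),\\
A^-\varphi(\xi,s)&=\int\varphi\bigl(\xi,\eta,G(\xi,\eta)-s\bigr)\,\e^{\delta G(\xi,\eta)}\dd\mu(\eta)=A^+(\varphi\circ\iota)(\xi,s).
\end{align*}
Both have integral $\int\varphi\dd m$ with respect to $\mathrm{d}\mu\dd s$.

\begin{lemma}\label{lem:rho}
There is a non-negative $\rho\in C_c(\VV)$ with the following property. For $f\in C_c(\dX\times\RR)$ let $\rho f\in C_c(\Omega)$ denote the function $\rho(\xi,\eta)f(\eta,s)$. Then
\[ A^+(\rho f)=f=A^-\bigl((\rho f)\circ\iota\bigr). \]
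\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimal}(a) and $\supp\mu=L$, for each $\eta_0\in\dX$ there is a non-negative $\rho\in C_c(\VV)$ such that the continuous function $\eta\mapsto\int\rho(\xi,\eta)\e^{\delta G(\xi,\eta)}\dd\mu(\xi)$ is positive at $\eta_0$. For a suitable finite sum of such $\rho$ this function is positive on all of $\dX$. Divide the sum by it.
\end{proof}

\section{The correlation formula}\label{sec:formula}

For $T\in\RR$ we define a Radon measure $\nu_T$ on $\bX\times\bX\times\RR$ by
\[ \nu_T(\Phi)=\sum_{\gamma\in\Gamma}\e^{-\delta|\gamma|}\,\Phi\bigl(\gamma o,\gamma^{-1}o,|\gamma|-T\bigr). \]
We say that $\Phi\in C_c(\bX\times\bX\times\RR)$ is a \emph{kernel} for $\varphi,\psi\in C_c(\Omega)$ if
\[ \Phi(\alpha,\beta,t)=\int_\RR A^+\varphi(\alpha,s)\,A^-\psi(\beta,t-s)\dd s\qquad\text{for all }\alpha,\beta\in\dX,\ t\in\RR. \]
Only two examples will be needed. If $A^+\varphi=0$ or $A^-\psi=0$, then $0$ is a kernel. If $f_1,f_2\in C(\bX)$ and $k_1,k_2\in C_c(\RR)$, then by Lemma~\ref{lem:rho}
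\begin{equation}\label{eq:product}
\begin{gathered}
\Phi=f_1\otimes f_2\otimes(k_1*k_2)\quad\text{is a kernel for}\\
\varphi=\rho\,(f_1\otimes k_1),\qquad\psi=\bigl(\rho\,(f_2\otimes k_2)\bigr)\circ\iota.
\end{gathered}
\end{equation}

The correlation of $\wt\varphi$ and $\wt\psi$ unfolds as
\[ \langle\wt\varphi,U_T\wt\psi\rangle=\sum_{\gamma\in\Gamma}I_\gamma(T),\qquad I_\gamma(T)=\int_\Omega\varphi(\omega)\,\psi(\gamma^{-1}g^T\omega)\dd m(\omega). \]
We compare this sum with $\nu_T(\Phi)$ term by term.

\begin{lemma}\label{lem:term}
Let $\Phi$ be a kernel for $\varphi,\psi$, and for $T>0$ put
\[ \varepsilon_\gamma(T)=\e^{\delta|\gamma|}I_\gamma(T)-\Phi\bigl(\gamma o,\gamma^{-1}o,|\gamma|-T\bigr). \]
There is $C>0$ such that $\varepsilon_\gamma(T)=0$ whenever $\bigl||\gamma|-T\bigr|>C$. Moreover, $\sup_{\gamma}|\varepsilon_\gamma(T)|\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Choose $R$ as in \eqref{eq:proper} for $K=\supp\varphi\cup\supp\psi$. If the integrand of $I_\gamma(T)$ is non-zero at $\omega=[v]$, then
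\begin{equation}\label{eq:support}
v(0)\in B_R(o)\quad\text{and}\quad v(T)\in B_R(\gamma o).
\end{equation}
So $\bigl||\gamma|-T\bigr|<2R$. As $\Phi$ has compact support, the first claim follows.

For the second claim it is now enough, by compactness, to consider sequences $T_n\to\infty$ and $\gamma_n\in\Gamma$ with
\[ \gamma_no\to\alpha\in\dX,\qquad\gamma_n^{-1}o\to\beta\in\dX,\qquad t_n:=|\gamma_n|-T_n\to t\in\RR, \]
and to show that $\e^{\delta|\gamma_n|}I_{\gamma_n}(T_n)\to\Phi(\alpha,\beta,t)$. We substitute $\omega=(\xi,\gamma_n\eta,s)$, so that
$\gamma_n^{-1}g^{T_n}\omega=(\gamma_n^{-1}\xi,\eta,s+T_n-\sigma(\gamma_n,\eta))$.
By \eqref{eq:change} and \eqref{eq:sigma}, $\e^{\delta|\gamma_n|}I_{\gamma_n}(T_n)$ is the integral with respect to $\mathrm{d}\mu(\xi)\dd\mu(\eta)\dd s$ of
\[ J_n=\varphi(\xi,\gamma_n\eta,s)\,\e^{\delta G(\xi,\gamma_n\eta)}\cdot\psi\bigl(\gamma_n^{-1}\xi,\eta,G(\gamma_n^{-1}o,\eta)+s-t_n\bigr)\,\e^{\delta G(\gamma_n^{-1}o,\eta)}. \]
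On the other hand, $\Phi(\alpha,\beta,t)$ is by definition the integral of
\[ J=\varphi(\xi,\alpha,s)\,\e^{\delta G(\xi,\alpha)}\cdot\psi\bigl(\beta,\eta,G(\beta,\eta)+s-t\bigr)\,\e^{\delta G(\beta,\eta)}. \]
Where $J_n\neq0$, the arguments of $\varphi$ and $\psi$ lie in $K$. This bounds $s$ and $G(\xi,\gamma_n\eta)$, and then also $G(\gamma_n^{-1}o,\eta)$, independently of $n$. By dominated convergence it remains to prove that $J_n\to J$ at every point $(\xi,\eta,s)$.

Suppose first that $(\xi,\alpha)$ and $(\beta,\eta)$ both belong to $\VV$. Lemma~\ref{lem:conv}, applied to $(\gamma_n)$ and to $(\gamma_n^{-1})$, gives $\gamma_n\eta\to\alpha$ and $\gamma_n^{-1}\xi\to\beta$. So $J_n\to J$ by continuity of $\varphi$, $\psi$ and $G$.

Otherwise $J=0$, and we claim that $J_n=0$ for large $n$. If not, pass to a subsequence with $J_n\ne0$. By \eqref{eq:support} there are lines $v_n$ from $\xi$ to $\gamma_n\eta$ which pass first through $B_R(o)$ and then through $B_R(\gamma_no)$. Lemma~\ref{lem:close}, applied to $v_n$ and to the reverse of $\gamma_n^{-1}v_n$, again gives $\gamma_n\eta\to\alpha$ and $\gamma_n^{-1}\xi\to\beta$. But $(\xi,\gamma_n\eta)$ and $(\gamma_n^{-1}\xi,\eta)$ lie in the projection of $K$, which is a compact subset of $\VV$. So their limits $(\xi,\alpha)$ and $(\beta,\eta)$ belong to $\VV$, a contradiction.
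\end{proof}

\begin{proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:bound}
\sup_{T\in\RR}\ \sum_{T\le|\gamma|\le T+1}\e^{-\delta|\gamma|}<\infty.
\end{equation}
If $\Phi$ is a kernel for $\varphi,\psi\in C_c(\Omega)$, then
\begin{equation}\label{eq:formula}
\langle\wt\varphi,U_T\wt\psi\rangle=\nu_T(\Phi)+o(1)\qquad\text{as }T\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:product} take $f_1=f_2=1$ and $k_1,k_2\ge0$ with $k_1*k_2\ge2$ on $[0,1]$. Then all $I_\gamma(T)$ are non-negative. For large $T$, Lemma~\ref{lem:term} gives $I_\gamma(T)\ge\e^{-\delta|\gamma|}$ whenever $T\le|\gamma|\le T+1$. So the sum in \eqref{eq:bound} is at most $\langle\wt\varphi,U_T\wt\psi\rangle\le\|\wt\varphi\|\,\|\wt\psi\|$. The remaining values of $T$ involve only finitely many $\gamma$, so \eqref{eq:bound} holds.

For arbitrary $\varphi,\psi$ and a kernel $\Phi$, the error in \eqref{eq:formula} is $\sum_\gamma\e^{-\delta|\gamma|}\varepsilon_\gamma(T)$. It tends to $0$ by Lemma~\ref{lem:term} and \eqref{eq:bound}.
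\end{proof}

\section{Mixing of the Bowen-Margulis measure}\label{sec:mixing}

In this section and the next we assume that the length spectrum is non-arithmetic or that $m_\Gamma$ is infinite.

\begin{lemma}\label{lem:rigid}
Let $F\in H$ be orthogonal to $\wt\varphi$ for every $\varphi\in C_c(\Omega)$ such that $A^+\varphi=0$ or $A^-\varphi=0$. Then $F$ is constant.
\end{lemma}

\begin{proof}
We first show that $F$ is constant along horospheres. The function
\[ F^+(\eta,s)=\int F(\xi,\eta,s)\,\rho(\xi,\eta)\,\e^{\delta G(\xi,\eta)}\dd\mu(\xi) \]
is locally integrable for $\mathrm{d}\mu\dd s$. For every $\varphi\in C_c(\Omega)$ we have $A^+(\varphi-\rho A^+\varphi)=0$, and therefore
\[ \int F\varphi\dd m=\int F\cdot\rho A^+\varphi\dd m=\iint F^+A^+\varphi\dd\mu\dd s=\int F^+(\eta,s)\,\varphi(\xi,\eta,s)\dd m. \]
So $F(\xi,\eta,s)=F^+(\eta,s)$ almost everywhere. The same argument for $F\circ\iota$ yields a function $F^-$ such that, $m$-almost everywhere,
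\begin{equation}\label{eq:both}
F(\xi,\eta,s)=F^+(\eta,s)=F^-\bigl(\xi,G(\xi,\eta)-s\bigr).
\end{equation}
For $k\in C_c(\RR)$ the function $\int k(t)\,F\circ g^t\dd t\in H$ again has the form \eqref{eq:both}, with $F^\pm$ replaced by convolutions in the real variable. These functions approximate $F$ in $L^1_{\mathrm{loc}}(m)$, so it suffices to prove that they are constant. We may thus assume that $F^+$ and $F^-$ are continuous in the real variable. Then for $\mu\otimes\mu$-almost every $(\xi,\eta)\in\VV$ the second equality in \eqref{eq:both} holds for all $s$.

Next we find a continuous version of $F^+$. By Lemma~\ref{lem:minimal}(a), each point of $L$ has an open neighborhood $V\subset\dX$ such that $U\times V\subset\VV$ for some open $U\subset\dX$ with $\mu(U)>0$. By Fubini's theorem there is $\xi_0\in U$ with
\[ F^+(\eta,s)=F^-\bigl(\xi_0,G(\xi_0,\eta)-s\bigr)\qquad\text{for almost all }\eta\in V\text{ and all }s. \]
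The right-hand side is continuous on $V\times\RR$, and changing $\eta$ only translates it in the variable $s$. Since $\supp\mu=L$, these local versions agree on their overlaps in $L\times\RR$. They define a continuous function $f$ on $L\times\RR$ such that $F(\xi,\eta,s)=f(\eta,s)$ almost everywhere, and the class of $f(\eta,\cdot)$ modulo translations is locally constant in $\eta$.

Every non-empty open subset of $L\times\RR$ has a preimage of positive measure in $\Omega$. So the $\Gamma$-invariance of $F$ and the continuity of $f$ give
\begin{equation}\label{eq:inv}
f\bigl(\gamma\eta,s+\sigma(\gamma,\eta)\bigr)=f(\eta,s)\qquad\text{for all }\gamma\in\Gamma,\ \eta\in L,\ s\in\RR.
\end{equation}
Hence the class of $f(\eta,\cdot)$ is also constant along $\Gamma$-orbits. By Lemma~\ref{lem:minimal}(b), all $f(\eta,\cdot)$ are translates of a single continuous function $f_0$. If $\gamma\in\Gamma$ is axial, then \eqref{eq:inv} at $\eta=\gamma^+$ and \eqref{eq:length} show that $\ell(\gamma)$ is a period of $f_0$.

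If the length spectrum is non-arithmetic, it follows that $f_0$ is constant, and so is $F$. If $m_\Gamma$ is infinite, let $\ell=\ell(h_1)$. The function $\int_0^\ell F^2\circ g^t\dd t$ is $m_\Gamma$-integrable and almost everywhere equal to the constant $\int_0^\ell f_0(t)^2\dd t$. Hence $f_0=0$ and $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The unit ball of operators on the separable Hilbert space $H$ is sequentially compact in the weak operator topology. Let $P$ be the weak limit of a sequence $U_{T_n}$ with $T_n\to\infty$. Then $P$ commutes with every $U_t$, and so also with the weak limit $P^*$ of $U_{-T_n}$. Thus $P$ is normal, and $\ker P=\ker P^*$.

Apply \eqref{eq:formula} with the kernel $0$. If $A^+\varphi=0$, then $\langle\wt\varphi,P\wt\psi\rangle=0$ for all $\psi$, so $P^*\wt\varphi=0$. If $A^-\psi=0$, then likewise $P\wt\psi=0$, and hence $P^*\wt\psi=0$. Therefore $PF$ satisfies the hypothesis of Lemma~\ref{lem:rigid} for every $F\in H$, and is constant.

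If $m_\Gamma$ is infinite, this means $PF=0$. Otherwise the constant is determined by $\langle PF,1\rangle=\langle F,1\rangle$. So there is only one possible limit $P$, and
\begin{equation}\label{eq:mixing}
\lim_{T\to\infty}\langle F',U_TF\rangle=\frac1{\|m_\Gamma\|}\int F'\dd m_\Gamma\int F\dd m_\Gamma
\end{equation}
for all $F,F'\in H\cap L^1(m_\Gamma)$. Take indicator functions, and exchange $E$ and $E'$ to obtain the limit at $-\infty$.
\end{proof}

We now pass to the measure used in \cite{Link}. The lines of zero width form an invariant Borel subset of $\Omega$, on which each parallel class consists of one line. Let $Z$ be its image in $\Gamma\backslash\Omega$. \emph{Ricks' measure} $m_\Gamma^0$ is defined when $m_\Gamma(Z)>0$. It is the restriction of $m_\Gamma$ to $Z$, regarded as a measure on parametrized lines modulo $\Gamma$; see \cite[Definition~8.12]{Ricks} and \cite[Section~4]{Link}. For geodesically complete $X$ and divergent $\Gamma$ it is always defined \cite{LinkHTS}, a fact which the statements in \cite{Link} presuppose and which plays no role in our proofs.

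\begin{corollary}\label{cor:Ricks}
Suppose that $m_\Gamma^0$ is defined. If it is finite and the length spectrum is non-arithmetic, then $m_\Gamma^0=m_\Gamma$. If it is infinite, then so is $m_\Gamma$. Consequently Theorems~A, B and~C for $m_\Gamma$ imply the same statements for $m_\Gamma^0$.
\end{corollary}

\begin{proof}
In the first case, Theorem~A with $E=E'=Z$ gives $m_\Gamma(Z)=m_\Gamma(Z)^2/\|m_\Gamma\|$, so $Z$ has full measure. In the second case all the limits in question are $0$ for both measures, since $m_\Gamma^0$ is a restriction of $m_\Gamma$ to an invariant set.
\end{proof}

\section{Equidistribution}\label{sec:equi}

We now read the correlation formula from right to left.

\begin{proposition}\label{prop:renewal}
For every $\Phi\in C_c(\bX\times\bX\times\RR)$,
\[ \lim_{T\to\infty}\nu_T(\Phi)=\frac1{\|m_\Gamma\|}\iiint\Phi(\xi,\eta,t)\dd\mu(\xi)\dd\mu(\eta)\dd t. \]
\end{proposition}

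\begin{proof}
For $\Phi$, $\varphi$, $\psi$ as in \eqref{eq:product}, the triple integral equals $\int\varphi\dd m\int\psi\dd m$. So the claim follows from \eqref{eq:formula} and \eqref{eq:mixing}. By the Stone-Weierstrass theorem and the use of an approximate identity $k_2$, an arbitrary $\Phi$ is a uniform limit of linear combinations of such functions, all supported in one set $\bX\times\bX\times[-C,C]$. The $\nu_T$-measure of this set is bounded by \eqref{eq:bound}, so the claim passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We may assume $f\ge0$. Put $\tau(z,w)=b_z(x)+b_w(y)$, a continuous function on $\bX\times\bX$. Then
\[ d(x,\gamma y)=|\gamma|+\tau(\gamma y,\gamma^{-1}o). \]
For $k\in C_c(\RR)$ let $\Phi(z,w,t)=\e^{\delta t}f(z,w)\,k\bigl(t+\tau(z,w)\bigr)$. Fix a metric on the compact space $\bX$. By Lemma~\ref{lem:close}, the distances from $\gamma y$ to $\gamma o$ and from $\gamma^{-1}x$ to $\gamma^{-1}o$ tend to $0$ as $|\gamma|\to\infty$. So by uniform continuity
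\[ \e^{-\delta T}f(\gamma y,\gamma^{-1}x)\,k\bigl(d(x,\gamma y)-T\bigr)=\e^{-\delta|\gamma|}\Bigl(\Phi\bigl(\gamma o,\gamma^{-1}o,|\gamma|-T\bigr)+o(1)\Bigr) \]
as $T\to\infty$, where the error is uniform in $\gamma$ and vanishes unless $|\gamma|-T$ lies in a fixed bounded interval. We sum over $\gamma$, using \eqref{eq:bound} and Proposition~\ref{prop:renewal}. Since $\e^{-\delta\tau}\,\mu\otimes\mu=\mu_x\otimes\mu_y$, the result is
\begin{multline*}
\lim_{T\to\infty}\e^{-\delta T}\sum_{\gamma\in\Gamma}f(\gamma y,\gamma^{-1}x)\,k\bigl(d(x,\gamma y)-T\bigr)\\
=\frac1{\|m_\Gamma\|}\int f\dd(\mu_x\otimes\mu_y)\int_\RR k(t)\,\e^{\delta t}\dd t.
\end{multline*}
By approximation from above and below, this also holds for $k=\one_{(-n,0]}$.

Finally, \eqref{eq:bound} and $\delta>0$ give $N_\Gamma(R)\le C\e^{\delta R}$ for some $C$ and all $R$. Hence the terms with $d(x,\gamma y)\le T-n$ contribute at most $C\|f\|_\infty\e^{-\delta n}$ to the normalized sum, uniformly in $T$. Letting $n\to\infty$ we obtain the formula for $k=\one_{(-\infty,0]}$. As $\int_{-\infty}^0\e^{\delta t}\dd t=1/\delta$, this is the theorem.
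\end{proof}

\section{Asymptotics of the orbit counting function}\label{sec:count}

\begin{proof}[Proof of Theorem~C]
Parts (a) and (b) are Theorem~B with $f=1$. For (c) write
\[ \e^{-\delta R}N_\Gamma(R)=\sum_{\gamma\in\Gamma}\e^{-\delta R}\,\one_{\{d(x,\gamma y)\le R\}}. \]
Each term tends to $0$ as $R\to\infty$ and is at most $\e^{-\delta d(x,\gamma y)}$. These bounds are summable when $\Gamma$ is convergent, so the sum tends to $0$.
\end{proof}

\end{document}
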